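# Parallel torsion and constant holomorphic sectional curvature: a short proof by roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zheng proved that a Hermitian connection with parallel torsion and nonzero constant holomorphic sectional curvature is torsion-free. We give a short proof with no case analysis. The hypotheses make the Nomizu algebra of the connection semisimple, and its root system then leaves no room for torsion. The argument also handles pointwise constant curvature, and it shows that without integrability of the complex structure the only new local example is the six-sphere.

## 1. Introduction

Let $(M,g,J)$ be an almost Hermitian manifold of real dimension $2n$. It is *Hermitian* if $J$ is integrable. A connection $\nabla$ is *Hermitian* if $\nabla g=\nabla J=0$. Its torsion and curvature are
$$T(X,Y)=\nabla_XY-\nabla_YX-[X,Y],\qquad R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}.$$
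We extend $T$, $R$ and $g=\langle\cdot,\cdot\rangle$ complex multilinearly and put $|x|^2=\langle x,\bar x\rangle$. The holomorphic sectional curvature of $\nabla$ is
$$H(x)=\langle R(x,\bar x)x,\bar x\rangle/|x|^4,\qquad 0\ne x\in T^{1,0}M.$$

**Theorem A** (Chen–Zheng [CZ, Theorem 2]). *Let $\nabla$ be a Hermitian connection on a Hermitian manifold, with $\nabla T=0$ and $H\equiv c\neq0$. Then $T=0$. Consequently $g$ is Kähler and locally a complex space form.*

Neither compactness nor completeness is assumed.

**Previous work.** The only proof of Theorem A that I know is the original one, which takes ten lemmas and three propositions. It splits $T^{1,0}M$ into irreducible holonomy blocks and derives relations among their Ricci forms. It then excludes each possible block component of $T$, using central characters, a theorem on zero weights of representations, a dimension estimate for Segre varieties, and a long case analysis.

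Two lines of related work have different hypotheses. H. Wang [W] and Q. Wang–Zheng [WZ] treat metrics with parallel *Bismut* torsion and constant *Chern* holomorphic sectional curvature. Ni [Ni] classifies the *irreducible* holonomy representations of Hermitian connections with nonzero parallel torsion.

**What is new.** The main contribution is the proof of Theorem A in Section 3. We show that the Nomizu algebra of $\nabla$ is semisimple, and that $\frac2cR(x,\bar x)$ is a coroot for every unit weight vector $x$ of type $(1,0)$. Nonzero torsion would give two weights whose sum is a weight. A few lines of plane geometry then produce a root that is twice another root, which is impossible.

The proof uses no holonomy decomposition, no highest weight theory and no classification. It never computes a quadratic torsion term, and it uses no result of [CZ].

It also gives more. Lemma 1 shows that $\nabla R=0$ for every constant $c$, whereas [CZ, Theorem 1] gives this for the $(1,1)$-part of $R$. In Section 4, which is not needed for Theorem A, we weaken two hypotheses.

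**Theorem B.** *Let $\nabla$ be a Hermitian connection with $\nabla T=0$ on a connected almost Hermitian manifold with $n\geq2$. Suppose that $H=f(p)$ depends only on the base point $p$, and that $f\not\equiv0$. Then $f$ is constant, and one of the following holds.*

1. *$T=0$, and $M$ is Kähler and locally a complex space form.*
2. *Up to scaling, $(M,g,J,\nabla)$ is locally isomorphic to the nearly Kähler sphere $S^6=G_2/SU(3)$ with its canonical connection.*

For nearly Kähler manifolds, this list goes back to Gray [G].

**Sources of ideas.** The Lie algebra we use is Nomizu's [No]. Differentiating the Bianchi identity to prove $\nabla R=0$, and then passing to this algebra, is a known strategy for parallel torsion; see [CS, Ni]. The trace argument in Lemma 2 is the classical proof that root spaces are lines. The fact that a zero weight forces $c=0$ appears in the proof of [CZ, Lemma 8]. Our identity (4) is an analogue, for single weight vectors, of the cross-block identity in [CZ, Lemma 3].

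## 2. Textbook facts

Write $V=T^{1,0}_pM$. Let $\mathfrak u(T_pM)$ be the Lie algebra of skew-symmetric endomorphisms that commute with $J$.

**Connections.** The operators $R(X,Y)$ annihilate every parallel tensor (the Ricci identity). When $\nabla T=0$, the Bianchi identities [KN, Ch. III, Theorem 5.3] read
$$\mathfrak S\,R(X,Y)Z=\mathfrak S\,T(T(X,Y),Z),\qquad \mathfrak S\,\{(\nabla_XR)(Y,Z)+R(T(X,Y),Z)\}=0,\tag{1}$$
where $\mathfrak S$ is the cyclic sum.

A *Kähler curvature tensor* is a 2-form $S$ on $T_pM$ with values in $\mathfrak u(T_pM)$ such that $\mathfrak S\,S(X,Y)Z=0$. By polarization [KN, Ch. IX, §7]:

- **(K)** A Kähler curvature tensor with $\langle S(x,\bar x)x,\bar x\rangle=0$ for all $x\in V$ is zero.

**Roots** [H, §§3.1, 8]. A finite-dimensional complex Lie algebra $\mathfrak g$ with no nonzero abelian ideal is semisimple. In such an algebra, let $\mathfrak t$ be an abelian subalgebra that acts diagonalizably and is its own centralizer. The nonzero weights of $\mathfrak t$ on $\mathfrak g$ are the *roots*, and $\mathfrak g_\alpha$ denotes the weight space of $\alpha$. The real span of the roots has a Euclidean inner product $(\cdot,\cdot)$, and the following hold for all roots $\alpha,\beta$.

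- **(R1)** There is a unique $h_\alpha\in[\mathfrak g_\alpha,\mathfrak g_{-\alpha}]$ with $\alpha(h_\alpha)=2$, called the *coroot*. The number $\beta(h_\alpha)=2(\beta,\alpha)/(\alpha,\alpha)$ is an integer, and $\beta-\beta(h_\alpha)\alpha$ is a root.
- **(R2)** The multiples of $\alpha$ that are roots are exactly $\pm\alpha$.
- **(R3)** If $\alpha+\beta$ is a root, then $[\mathfrak g_\alpha,\mathfrak g_\beta]=\mathfrak g_{\alpha+\beta}$.

## 3. Proof of Theorem A

Let $\nabla$ be a Hermitian connection with $\nabla T=0$ and $H\equiv c$. Integrability of $J$ is not used in Lemmas 1–4.

### The Lie algebra

**Lemma 1.** $\nabla R=0$.

*Proof.* Let $u\in T_pM$ and $S=\nabla_uR$. Since $g$ and $J$ are parallel, $S$ has values in $\mathfrak u(T_pM)$. Since $T$ is parallel, differentiating the first identity in (1) gives $\mathfrak S\,S(X,Y)Z=0$.

Now extend $x\in V$ by parallel transport along a curve tangent to $u$, and differentiate $\langle R(x,\bar x)x,\bar x\rangle=c|x|^4$. This gives $\langle S(x,\bar x)x,\bar x\rangle=0$. Hence $S=0$ by (K). ∎

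From now on $c\ne0$, and we work at one point $p$. Let $\mathfrak k_{\mathbb R}$ be the Lie algebra of all $A\in\mathfrak u(T_pM)$ that annihilate $T$ and $R$, that is,
$$A\,T(X,Y)=T(AX,Y)+T(X,AY),\qquad [A,R(X,Y)]=R(AX,Y)+R(X,AY).\tag{2}$$
Let $\mathfrak k$ be its complexification, viewed as an algebra of endomorphisms of $\mathfrak m=V\oplus\bar V$. Since $g$, $J$, $T$ and $R$ are parallel, $R$ takes values in $\mathfrak k$.

The (complexified) *Nomizu algebra* is $\mathfrak g=\mathfrak k\oplus\mathfrak m$, with the skew-symmetric bracket
$$[A,B]=AB-BA,\qquad [A,X]=AX,\qquad [X,Y]=-R(X,Y)-T(X,Y)$$
for $A,B\in\mathfrak k$ and $X,Y\in\mathfrak m$. The Jacobi identity is clear when at most one argument lies in $\mathfrak m$. For two arguments in $\mathfrak m$ it is (2). For three it follows from (1) and Lemma 1, because
$$[[X,Y],Z]=-R(X,Y)Z+T(T(X,Y),Z)+R(T(X,Y),Z).$$

Note that *$\mathfrak k$ contains no nonzero ideal of $\mathfrak g$*. Indeed, the elements of such an ideal map $\mathfrak m$ into $\mathfrak k\cap\mathfrak m=0$.

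Choose a maximal abelian subalgebra $\mathfrak t_{\mathbb R}\subset\mathfrak k_{\mathbb R}$, with complexification $\mathfrak t$. It acts skew-symmetrically on $T_pM$, and also on $\mathfrak k_{\mathbb R}$ with the inner product $-\operatorname{tr}(AB)$. Hence $\mathfrak k$, $V$ and $\bar V$ are sums of weight spaces for $\mathfrak t$, conjugation changes the sign of a weight, and distinct weight spaces of $V$ are orthogonal. By maximality, the zero weight space of $\mathfrak k$ is $\mathfrak t$. By (2), if $X$ and $Y$ have weights $\lambda$ and $\mu$, then $T(X,Y)$ and $R(X,Y)$ have weight $\lambda+\mu$.

Let $\Phi$ be the set of weights of $V$, and let $\Delta_{\mathfrak k}$ be the set of nonzero weights of $\mathfrak k$. For each $\alpha\in\Phi$ choose a unit vector $x_\alpha\in V$ of weight $\alpha$.

**Lemma 2.** *The algebra $\mathfrak g$ is semisimple, and $\mathfrak t$ is its own centralizer. The set of roots is the disjoint union $\Delta_{\mathfrak k}\sqcup\Phi\sqcup(-\Phi)$. For $\alpha\in\Phi$,*
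$$\mathfrak g_\alpha=\mathbb Cx_\alpha,\qquad h_\alpha=\tfrac2c\,R(x_\alpha,\bar x_\alpha).$$

*Proof.* Let $\alpha\in\Phi$, $x=x_\alpha$ and $h=\frac2cR(x,\bar x)$. The element $h\in\mathfrak k$ has weight zero, so $h\in\mathfrak t$. Therefore
$$\alpha(h)=\langle hx,\bar x\rangle=\tfrac2cH(x)=2.$$
In particular $\alpha\neq0$. Thus $\mathfrak m$ has no zero weight, so $\mathfrak g_0=\mathfrak t$ and $T(x,\bar x)=0$. With $y=-\frac2c\bar x$ we obtain
$$[x,y]=h,\qquad [h,x]=2x,\qquad [h,y]=-2y.\tag{3}$$

The subspace $\mathbb Cy\oplus\mathfrak t\oplus\bigoplus_{k\geq1}\mathfrak g_{k\alpha}$ is stable under $\operatorname{ad}x$ and $\operatorname{ad}y$. Their commutator $\operatorname{ad}h$ therefore has trace zero on it:
$$-2+\sum_{k\ge1}2k\dim\mathfrak g_{k\alpha}=0.$$
Hence $\mathfrak g_\alpha=\mathbb Cx\subset V$, and by conjugation $\mathfrak g_{-\alpha}=\mathbb Cy\subset\bar V$. It follows that $\Delta_{\mathfrak k}$, $\Phi$ and $-\Phi$ are disjoint.

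Let $\mathfrak a$ be an abelian ideal of $\mathfrak g$. It is $\mathfrak t$-stable, so it is spanned by weight vectors. If it contained $x$ or $y$, then by (3) it would contain both, and they do not commute. So no weight of $\mathfrak a$ lies in $\pm\Phi$. Hence $\mathfrak a\subset\mathfrak k$, and so $\mathfrak a=0$. Thus $\mathfrak g$ is semisimple, and $h=h_\alpha$ by (3) and (R1). ∎

### The roots

**Lemma 3.** *Let $\alpha,\beta\in\Phi$ be distinct. If $\alpha-\beta\notin\Delta_{\mathfrak k}$, then the angle between $\alpha$ and $\beta$ is $30^\circ$.*

*Proof.* The elements $R(x_\alpha,\bar x_\beta)$ and $R(x_\beta,\bar x_\alpha)$ of $\mathfrak k$ have weights $\pm(\alpha-\beta)$, so both vanish. For $v=x_\alpha+x_\beta$ we thus have $R(v,\bar v)=\frac c2(h_\alpha+h_\beta)$ and $|v|^2=2$. The equation $H(v)=c$ becomes $\frac c2(\alpha+\beta)(h_\alpha+h_\beta)=4c$, that is,
$$\alpha(h_\beta)+\beta(h_\alpha)=4.\tag{4}$$

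Let $\theta$ be the angle between $\alpha$ and $\beta$. By (R1), the two summands in (4) are integers with the sign of $\cos\theta$, and their product is $4\cos^2\theta$. So they are positive, and their product is $3$ or $4$. Since $\theta\neq0$ by (R2), the product is $3$. Hence $\cos\theta=\sqrt3/2$. ∎

**Lemma 4.** *If $\alpha,\beta\in\Phi$, then $\alpha+\beta\notin\Phi$.*

*Proof.* Suppose that $\gamma=\alpha+\beta\in\Phi$. The differences $\gamma-\alpha$ and $\gamma-\beta$ lie in $\Phi$, hence not in $\Delta_{\mathfrak k}$. By Lemma 3, the diagonal $\gamma$ of the parallelogram spanned by $\alpha$ and $\beta$ makes an angle of $30^\circ$ with both sides. So $\alpha$ and $\beta$ have equal length and make an angle of $60^\circ$. By Lemma 3 again,
$$\alpha-\beta\in\Delta_{\mathfrak k}.$$

We have $\gamma(h_\alpha)=2+1=3$. By (R1) and (R2), $\delta=3\alpha-\gamma=2\alpha-\beta$ is a root. By (R3),
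$$\mathfrak g_\delta=[\mathfrak g_{\alpha-\beta},\mathfrak g_\alpha]\subset[\mathfrak k,V]\subset V,$$
so $\delta\in\Phi$. But $(\delta,\beta)=2(\alpha,\beta)-(\beta,\beta)=0$. Lemma 3, applied to $\delta$ and $\beta$, therefore gives
$$2(\alpha-\beta)=\delta-\beta\in\Delta_{\mathfrak k}.$$
Thus $\alpha-\beta$ and $2(\alpha-\beta)$ are both roots, contradicting (R2). ∎

### Conclusion

Let $\alpha,\beta\in\Phi$. By Lemma 4, $\alpha+\beta\notin\Phi$ and $\alpha-\beta\notin\Phi\cup(-\Phi)$. The vectors $T(x_\alpha,x_\beta)$ and $T(x_\alpha,\bar x_\beta)$ of $V\oplus\bar V$ have weights $\alpha+\beta$ and $\alpha-\beta$. Hence
$$T(V,V)\subset\bar V,\qquad T(V,\bar V)=0.\tag{5}$$

Now we use integrability. If $X,Y$ are vector fields of type $(1,0)$, then so are $\nabla_XY$, $\nabla_YX$ and their Lie bracket. Thus $T(V,V)\subset V$. Together with (5) and complex conjugation, this gives $T=0$ at the arbitrary point $p$.

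So $\nabla$ is the Levi-Civita connection, and $\nabla J=0$ says that $g$ is Kähler. Its holomorphic sectional curvature is the constant $c$, so it is locally holomorphically isometric to a complex space form [KN, Ch. IX, §7]. This proves Theorem A. ∎

*Remark.* A comment in [CZ] rephrases "locally a complex space form" as an open embedding of the universal cover into the model space. Without completeness, the developing map need not be injective. For example, the universal cover of a twice punctured $\mathbb{CP}^1$ has infinite area. We use the phrase in its usual local sense.

## 4. Proof of Theorem B

If $T\equiv0$, then $M$ is Kähler, and $f$ is constant by the Kähler version of Schur's theorem [KN, Ch. IX, §7]. This is alternative 1. So assume $T\not\equiv0$. Being parallel, $T$ vanishes nowhere.

**Lemma 5.** *Let $S$ be a Kähler curvature tensor at $p$ with constant holomorphic sectional curvature $s$. If every $S(X,Y)$ annihilates $T$, then $S=0$.*

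*Proof.* By (K), $S$ is the curvature tensor of a complex space form:
$$S(x,\bar y)z=\tfrac s2\big(\langle x,\bar y\rangle z+\langle z,\bar y\rangle x\big)\qquad(x,y,z\in V).$$
For a unitary basis $(e_i)$ of $V$, the operator $\sum_iS(e_i,\bar e_i)$ acts as $a=s(n+1)/2$ on $V$ and as $-a$ on $\bar V$. On tensors with three indices its eigenvalues are $\pm a$ and $\pm3a$. It annihilates $T\ne0$, so $s=0$ and $S=0$. ∎

**The function $f$ is constant.** The proof of Lemma 1 shows that $S=\nabla_uR$ is a Kähler curvature tensor with constant holomorphic sectional curvature $df(u)$. Differentiating the Ricci identity $R(X,Y)\cdot T=0$ gives $S(X,Y)\cdot T=0$. By Lemma 5, $df=0$. Thus $f\equiv c\ne0$, and Lemmas 1–4 and (5) apply.

**The algebra $\mathfrak k_{\mathbb R}$ is $\mathfrak{su}(3)$.** We use two more standard facts [H, §§9.4, 11.4, 12.1]. If two distinct roots make an acute angle, their difference is a root. If roots $\lambda,\mu$ satisfy $\lambda(h_\mu)\geq3$, then $\mu$ is a short root in an irreducible component of type $G_2$.

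First, any two distinct elements of $\Phi$ differ by an element of $\Delta_{\mathfrak k}$. Otherwise they would make an angle of $30^\circ$ by Lemma 3. Their difference would then be a root in $\pm\Phi$, contrary to Lemma 4.

Since $T\neq0$, (5) gives $\alpha,\beta,\gamma\in\Phi$ with $\alpha+\beta+\gamma=0$. Two of these have negative inner product, say $\alpha$ and $\beta$. Then $\alpha-\beta$ is a root, and
$$(\alpha-\beta)(h_\alpha)\geq3,\qquad(\beta-\alpha)(h_\beta)\geq3.$$
So $\alpha$ and $\beta$ are short roots at $120^\circ$ in a component of type $G_2$. Its short roots are $\pm\alpha,\pm\beta,\pm\gamma$. Its long roots are the six differences of $\alpha,\beta,\gamma$, and these lie in $\Delta_{\mathfrak k}$.

Every $\lambda\in\Phi$ lies in this component, because $\lambda-\alpha$ is zero or a root. Hence $\Phi=\{\alpha,\beta,\gamma\}$ and $n=3$. Any other simple ideal of $\mathfrak g$ would lie in $\mathfrak k$, so there is none. Thus $\mathfrak g$ has type $G_2$, and $\mathfrak k$ is its long root subalgebra $\mathfrak{sl}_3(\mathbb C)$. So $\mathfrak k_{\mathbb R}$ is a simple eight-dimensional subalgebra of $\mathfrak u(3)$, and hence equals $\mathfrak{su}(3)$.

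**Comparison with the sphere.** The trilinear form $\langle T(X,Y),Z\rangle$ is $SU(3)$-invariant. Invariance under the centre of $SU(3)$ leaves only its $(3,0)$ and $(0,3)$ parts, and an invariant trilinear form on $V$ is a multiple of the determinant. So in a suitable unitary basis the form equals $\tau(\det+\overline{\det})$, with $\tau>0$.

Now consider $S^6=G_2/SU(3)$, whose isotropy representation is the standard one on $\mathbb C^3$. Its canonical connection makes every invariant tensor parallel [KN, Ch. X, §2]. It is therefore Hermitian, with parallel torsion $T'$ and parallel curvature $R'$. Its holomorphic sectional curvature is constant, because $SU(3)$ is transitive on unit vectors. Also $T'\neq0$, because $S^6$ is not Kähler.

Being $SU(3)$-invariant, $T'$ has the same form as $T$. After scaling the sphere to match $\tau$, we can identify $T_pM$ unitarily with a tangent space of $S^6$ so that $T=T'$. By (1), $R-R'$ is then a Kähler curvature tensor. It satisfies the hypotheses of Lemma 5, so $R=R'$.

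For connections with parallel torsion and curvature, a linear isomorphism of tangent spaces that matches both tensors is the differential of a local affine isomorphism [KN, Ch. VI, Theorem 7.4]. This map preserves $g$ and $J$, since they are parallel and correspond at $p$. This is alternative 2. ∎
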